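\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title[Sasaki-Einstein metrics on connected sums]{On Sasaki-Einstein metrics on connected sums of $S^2\times S^{2n-3}$}
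\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that for $n\geq 5$ the connected sum of any number of copies of $S^2\times S^{2n-3}$, with its standard smooth structure, carries infinitely many families of Sasaki-Einstein structures. They are obtained via K-stability, and the dimensions of the families are unbounded.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the problem of which closed manifolds carry a Sasaki-Einstein structure. By the work of Collins and Sz\'ekelyhidi \cite{CS} these are the links of isolated K-polystable Fano cone singularities. To realise a given manifold one therefore has to control the topology of a link and the stability of the cone at the same time.

In dimension $5$ the basic examples are the $k$-fold connected sums $k(S^2\times S^3)$. Boyer, Galicki and Nakamaye treated small values of $k$, see \cite{BGN,BG}, and Koll\'ar \cite{Kol} found infinitely many families for every $k\geq 6$. In higher dimensions comparable results are known for highly connected manifolds. Homotopy spheres bounding parallelisable manifolds were realised in \cite{BGK,LST}, and manifolds homeomorphic to $2k(S^3\times S^4)$ in \cite{JKPW}. Much less is known once the second Betti number is positive. Here complete intersections are of no use, since their links are $2$-connected from dimension $7$ on \cite{Ham}. Van Coevering \cite{vC} obtained examples with arbitrarily large $b_2$ in all odd dimensions $\geq 5$ by taking joins, and in \cite{BT} one finds $7$-manifolds with the rational cohomology of $2(S^2\times S^5)$. However, the simplest $(2n-1)$-manifolds with $b_2=k$ are the connected sums $k(S^2\times S^{2n-3})$. They admit metrics of positive Ricci curvature by \cite{SY}, and Koll\'ar's theorem suggests two questions for $n\geq 4$.

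\begin{question}\label{q:existence}
Does $k(S^2\times S^{2n-3})$ carry a Sasaki-Einstein structure for every $k$?
\end{question}
\begin{question}\label{q:families}
If so, are there infinitely many families of such structures, and do they have moduli?
\end{question}

To our knowledge Question~\ref{q:existence} has not been answered for any $n\geq 4$. We answer both questions in the affirmative for all $n\geq 5$, i.e.\ in every odd dimension from $9$ on. Dimension $7$ remains open. We rely on the valuative criterion for K-stability and on simply connected surgery. The use of coprime exponents to kill homology goes back to Brieskorn \cite{Bri}, and Sylvester's sequence was used to construct Sasaki-Einstein metrics in \cite{BGK}. The idea of fixing the smooth structure by showing that a signature is polynomial in a parameter is taken from \cite{LST}.

In Section~\ref{sec:k-stability} we collect the facts on K-stability that we need. In Section~\ref{sec:cones} we construct isolated cone singularities from hypersurfaces in vector bundles over a small resolution of the threefold $xy=t^{k+1}-s^{k+1}$. Their K-stability is proved in Section~\ref{sec:stable}. In Section~\ref{sec:topology} we show that their links agree with $k(S^2\times S^{2n-3})$ up to connected sum with a homotopy sphere. In Section~\ref{sec:main} we arrange for this sphere to be standard and count parameters. This leads to Theorem~\ref{thm:main}, which settles Questions~\ref{q:existence} and~\ref{q:families} for $n\geq 5$.

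\section{K-stability for quasi-regular cone singularities}
\label{sec:k-stability}
Let $X$ be a normal affine variety of dimension $n$ with an effective $\CC^*$-action, such that $\CC[X]$ is non-negatively graded with $\CC[X]_0=\CC$. Assume that $X$ is smooth away from the vertex $0$. Its \emph{link} is the manifold $L=(X\setminus\{0\})/\RR_{>0}$. The orbit space $Z=(X\setminus\{0\})/\CC^*$ comes with a branch divisor $\Delta$, in which a prime divisor with stabiliser of order $j$ has coefficient $1-1/j$. If $K_X$ is generated by a form of positive degree, then $X$ is a \emph{Fano cone singularity} and $(Z,\Delta)$ is a klt log Fano pair.

\begin{theorem}[{\cite[Thm.~1.1]{CS}, see \cite[Sec.~2.3, 2.4]{LST}}]\label{thm:CS}
If $(Z,\Delta)$ is K-stable, then $L$ carries a quasi-regular Sasaki-Einstein structure with cone $X$. If the generator of $K_X$ has degree $I_X$, then the volume of $L$ is
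\[
\operatorname{vol}(S^{2n-1})\cdot\Big(\frac{I_X}{n}\Big)^n\cdot\lim_{p\to\infty}\frac{n!}{p^n}\sum_{i\leq p}\dim\CC[X]_i .
\]
\end{theorem}

For a valuation $\nu$ and a finite-dimensional space $\mathcal H$ of functions or sections, let $\tr_\nu(\mathcal H)$ be the maximum of $\sum_i\nu(\phi_i)$ over all bases $(\phi_i)$ of $\mathcal H$. This is the sum of the jumping numbers of the filtration defined by $\nu$. Log discrepancies are denoted by $A$, and divisorial valuations may be rescaled by positive numbers.

\begin{definition}
Let $(Z,\Delta)$ be a klt log Fano pair with $Z=\Proj R$ and $-(K_Z+\Delta)\sim_\QQ\CO(I)$. For a prime divisor $F$ over $Z$ we set
\[
\beta(F)=A_{Z,\Delta}(F)-I\cdot S(\ord_F),\qquad S(\nu)=\lim_{p\to\infty}\frac{\tr_\nu(R_p)}{p\dim R_p},
\]
where $p$ is sufficiently divisible.
\end{definition}

\begin{theorem}[\cite{Fu1,Li,BX}]\label{thm:valuative}
The pair $(Z,\Delta)$ is K-stable if and only if $\beta(F)>0$ for every prime divisor $F$ over $Z$.
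\end{theorem}

\begin{proposition}[{\cite[Prop.~2.1]{Fu2}}]\label{prop:two-thirds}
If $Z$ is a surface and $\ord_F\leq Tp$ on $R_p\setminus\{0\}$ for all sufficiently divisible $p$, then $S(\ord_F)\leq\frac23T$.
\end{proposition}

We also need a standard estimate for polynomials.

\begin{lemma}\label{lem:polynomial}
Let $U$ be a smooth variety and $\nu$ a divisorial valuation with centre on $P=U\times\CC^N$. If $\Phi=\sum c_\alpha x^\alpha\neq 0$ is a polynomial of degree at most $\delta$ with $c_\alpha\in\CO(U)$, then $\nu(\Phi)\leq\min_\alpha\nu(c_\alpha)+\delta A_P(\nu)$.
\end{lemma}
\begin{proof}
Let $U'\to U$ be a log resolution of the ideal $(c_\alpha)$ and $P'=U'\times\CC^N$. Locally on $U'$ we have $\Phi=c\,\Phi'$, where $c$ generates this ideal and $\Phi'$ does not vanish identically on any fibre. Hence $\Phi'$ has multiplicity at most $\delta$ at every point, and $\nu(\Phi')\leq\delta A_{P'}(\nu)\leq\delta A_P(\nu)$.
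\end{proof}

\section{Fano cone singularities from small resolutions}
\label{sec:cones}
From now on we fix $k\geq1$ and $n\geq5$ and put $r=n-3\geq2$. Let $q_1=2$, $q_2=3$, $q_3=7,\ldots$ be Sylvester's sequence, given by $q_{j+1}=q_1\cdots q_j+1$. Its terms are pairwise coprime, and with $q=q_1\cdots q_r\geq 6$ we have
\begin{equation}\label{eq:sylvester}
\frac1{q_1}+\dots+\frac1{q_r}+\frac1q=1.
\end{equation}
Set $w=(q-1)^2\geq25$ and write $(k+1)w=a+b$ with $a-b\in\{1,2\}$. As $w$ is odd, both $a$ and $b$ are coprime to $w$. Consider the threefold
\[
B_0=\{xy=t^{k+1}-s^{k+1}\}\subset\CC^4,\qquad \deg(x,y,s,t)=(a,b,w,w).
\]
Its canonical bundle is generated by a form $\Omega_B$ of degree $2w$. We write $Q=\CC[B_0]$ and $U=B_0\setminus\{0\}$, so that $\bar U=U/\CC^*=\Proj Q$ is a log del Pezzo surface. The action on $U$ is free apart from the two orbits with $s=t=0$ and the $k+1$ orbits with $x=y=0$. We call these orbits \emph{special}. Their stabilisers have order $a$, $b$ or $w$, and these numbers exceed $q-1$.

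\begin{lemma}\label{lem:alpha}
For $p>0$ and $0\neq f\in Q_p$ the pair $\big(U,\frac{24w}{25p}\Div f\big)$ is log canonical.
\end{lemma}
\begin{proof}
The classes $[f]$ for which this fails form a closed subset of $\PP(Q_p)$, by semicontinuity of log canonical thresholds and completeness of $\bar U$. The subset is invariant under $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$, so it contains a fixed point unless it is empty. We may therefore assume that $f$ is a product of a power of $x$ or $y$ and of linear forms $\ell(s,t)$. By convexity it suffices to treat the factors. Now $\Div\ell$ has normal crossings on $U$. The divisors $\Div x$ and $\Div y$ consist of $k+1$ planes through a line and have threshold $2/(k+1)$. This is enough, since $2a>2b\geq(k+1)(w-1)\geq\frac{24}{25}(k+1)w$.
\end{proof}

Write $t^{k+1}-s^{k+1}=\ell_0\cdots\ell_k$. Blowing up the planes $\{x=\ell_i=0\}$ one after another gives an equivariant small resolution $B\to B_0$. It is covered by $k+1$ copies of $\CC^3$ with coordinates
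\[
x/(\ell_0\cdots\ell_{i-1}),\qquad y/(\ell_{i+1}\cdots\ell_k),\qquad s .
\]
In particular, $ds$ vanishes nowhere on $B$. The exceptional set $C=B\setminus U$ is a chain of $k$ rational curves with normal bundles $\CO(-1)^2$, and $B$ is homotopy equivalent to $C$, i.e.\ to a wedge of $k$ two-spheres.

Fix an invariant effective divisor $D$ on $B$ which is ample over $B_0$. After passing to a multiple, $D|_U$ is pulled back from a Cartier divisor on $\bar U$. Fix also a homogeneous $f_0\in Q\setminus\{0\}$ with $\Div f_0\geq D$. For a sufficiently large and divisible integer $e$ the following holds, the first two items by Serre's theorem on $\bar U$.
\begin{enumerate}
\item[(a)] $H^0(B,\CO(-D))_e$ has no base points on $U$.
\item[(b)] $H^0(B,\CO(-D))_{e-q+1}$ has no base points on the free orbits in $U$.
\item[(c)] The number $e'=e-\deg f_0-q$ is positive and $\frac{11}{12}(e/e')^r+2wq/e'<1$.
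\end{enumerate}
We fix such an $e$.

A section $\phi$ of a linearised line bundle has \emph{weight} $j$ if $\phi(\tau.p)=\tau^j\,\tau.\phi(p)$. Let $\Theta$ be $\CO(-D)$, linearised such that functions of degree $e$ are sections of weight $0$. For $m\geq0$ let $\Lambda_m$ be $\CO(-mD)$, linearised such that functions of degree $me-q+1$ have weight $0$. Thus $\Lambda_m=\Lambda_0\otimes\Theta^m$. The sections of weight $w$ of $\Lambda_m^{q-1}$ and $\Lambda_m^q$ are those of degree $(q-1)me$ and $d=qme-q+1$, respectively.

\begin{definition}
Let $\Lambda$ be a complex line bundle on a manifold $M$. A triple $(s,g,h)$ of smooth sections of $\Lambda^0$, $\Lambda^{q-1}$ and $\Lambda^q$ is called \emph{transverse} if
\[
G=s\,u^q+g\,uv^{q-1}+h\,v^q ,
\]
seen as a section of $\Lambda^q$ over $\{(u,v)\in\Lambda\oplus\CC\mid(u,v)\neq0\}$, is transverse to zero. If $M$ has a boundary we require the same over $\partial M$.

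For $m\geq1$ a pair $(g,h)$ of algebraic sections of weight $w$ of $\Lambda_m^{q-1}$ and $\Lambda_m^q$ on $B$ is called \emph{admissible} if $(s,g,h)$ is transverse over $U$ and $g$ does not vanish on the special orbits.
\end{definition}

\begin{lemma}
For $m\geq1$ a general pair $(g,h)$ is admissible.
\end{lemma}
\begin{proof}
By (a) a general $g$ does not vanish on the special orbits. Where $v=0$ we have $dG=u^q\,ds\neq0$ at all zeros of $G$, so we may put $v=1$. By (a) and (b) the sections $gu+h$ have base points only where $u=0$ over a special orbit. At these points $\partial_uG=g\neq0$, and elsewhere Bertini's theorem applies.
\end{proof}

Let $m\geq1$, $\Lambda=\Lambda_m$, and let $(g,h)$ be admissible. In the total space of
$V=\Lambda\oplus\Lambda^{q/q_1}\oplus\dots\oplus\Lambda^{q/q_r}$, with fibre coordinates $u,z_1,\dots,z_r$, we consider the $n$-dimensional hypersurface
\begin{equation}\label{eq:Y}
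Y=\{z_1^{q_1}+\dots+z_r^{q_r}+s\,u^q+g\,u+h=0\}.
\end{equation}
It is preserved by the $\CC^*$-action
\begin{equation}\label{eq:action}
\tau\cdot(u,z_1,\dots,z_r)=\big(\tau^q.u,\;\tau^{wq/q_1}\,\tau^q.z_1,\;\dots,\;\tau^{wq/q_r}\,\tau^q.z_r\big),
\end{equation}
where $\tau^q.$ stands for the linearisation. Note that the subgroup $\mu_{q_j}\subset\CC^*$ acts on $z_j$ alone, and does so faithfully. We regard $C$ as a subset of the zero section of $V$.

The quotient $E=Y/\mu_q$ is obtained by setting $\zeta_j=z_j^{q_j}$. After eliminating $\zeta_r$ it is a vector bundle over $B$ with fibre coordinates $u,\zeta_1,\dots,\zeta_{r-1}$. We grade $R=\CC[E]$ by the action of $\CC^*/\mu_q$, so that $Q$ keeps its grading, $\deg u=(d-w)/q$ and $\deg\zeta_j=d$. For $\alpha\in\NN^r$ we write
\[
\zeta^\alpha=u^{\alpha_0}\zeta_1^{\alpha_1}\cdots\zeta_{r-1}^{\alpha_{r-1}},\qquad
|\alpha|=\alpha_0+q(\alpha_1+\dots+\alpha_{r-1}),\qquad
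\eta^\alpha=\zeta^\alpha/f_0^{m|\alpha|}.
\]
Then $R$ lies between two polynomial rings in $r$ variables over $Q$,
\begin{equation}\label{eq:sandwich}
R^-=\bigoplus_\alpha Q\,\zeta^\alpha\;\subset\;R=\bigoplus_\alpha H^0\big(B,\CO(m|\alpha|D)\big)\zeta^\alpha\;\subset\;R^+=\bigoplus_\alpha Q\,\eta^\alpha ,
\end{equation}
and we have
\begin{equation}\label{eq:degrees}
me'|\alpha|\leq\deg\eta^\alpha\leq\deg\zeta^\alpha\leq me|\alpha| .
\end{equation}

\begin{proposition}\label{prop:cone}
The variety $X=\Spec\CC[Y]$ is an isolated Fano cone singularity with $X\setminus\{0\}=Y\setminus C$. Its orbit space is $Z=\Proj R$ with $\Delta=\sum_{j=1}^r(1-1/q_j)\{\zeta_j=0\}$, and $-(K_Z+\Delta)\sim_\QQ\CO(I)$ for $I=(2-1/q)w$.
\end{proposition}
\begin{proof}
The bundles $\Lambda^{q-1}$ and $\Lambda^q$ have degree at most $-5$ on each component of $C$, and the conormal bundles are $\CO(1)^2$. Hence $g$ and $h$ vanish to second order along $C$. A singular point of $Y$ has $z=0$. It does not lie over $U$ by transversality, and over $C$ the differential of the equation is $u^q\,ds$. So $Y$ is smooth outside $C$ and, being a hypersurface, normal.

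As $D$ is relatively ample, $V\to\Spec\CC[V]$ is proper and birational with exceptional set $C$. By (\ref{eq:sandwich}) and (\ref{eq:degrees}) the ring $R$ is positively graded, so every point of $Y$ flows into $C$ for $\tau\to0$. Hence $Y$ is connected, and $Y\to X$ contracts exactly $C$ to the vertex of the cone $X$.

The action on $E\setminus C$ is free in codimension one, which gives the description of $(Z,\Delta)$. By (\ref{eq:sylvester}) the expression
\[
\Omega=\frac{\Omega_B\wedge du\wedge d\zeta_1\wedge\dots\wedge d\zeta_{r-1}}{\prod_{j=1}^r\zeta_j^{1-1/q_j}}
\]
does not depend on a trivialisation of $\Lambda$. It trivialises $K_E+\sum(1-1/q_j)\{\zeta_j=0\}$ and lifts to a generator of $K_Y$. Its degree is $2w+(d-w)/q-d/q=I$.
\end{proof}

\section{K-stability of the cones}
\label{sec:stable}
The ring $R$ is close to a polynomial ring over $Q$ in variables of large degree. We will use this to bound $S$ by the corresponding invariant of $\bar U$. For that purpose we need a model which maps to $U$.

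Let $P$ be the complement of the zero section in
\[
\{\zeta_1+\dots+\zeta_r+G(u,v)=0\}\subset\big(\Lambda\oplus\CC\oplus(\Lambda^q)^{\oplus r}\big)\big|_U .
\]
A two-dimensional torus acts on $P$, through the grading (with $\deg v=0$) and through the fibre weights $(1,1,q,\dots,q)$. The stabilisers are finite and the quotient is complete. We identify $\{v\neq0\}$ with $E|_U\times\CC^*$ by means of $(u/v,\zeta/v^q)$ and $v$. In this way elements of $R$ become rational functions on $P$. Put $H_j=\{\zeta_j=0\}$ and $H_\infty=\{v=0\}$. Then the divisor of $\Omega\wedge dv/v$ is $-\Delta_P$, where
\[
\Delta_P=H_\infty+\sum_{j=1}^r\Big(1-\frac1{q_j}\Big)H_j .
\]

\begin{lemma}\label{lem:extension}
For every prime divisor $F$ over $Z$ the valuation $\ord_F$ extends to a divisorial valuation $\nu$ with centre on $P$, such that $\beta(F)=A_{P,\Delta_P}(\nu)-I\cdot S(\nu)$.
\end{lemma}
\begin{proof}
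Write $\CC(P)=\CC(Z)(\chi,v)$ with $\chi\in\CC(E)$ of degree $1$. Then $\Omega=\chi^I\,\Omega_Z\wedge d\chi/\chi$ for a rational $\QQ$-canonical form $\Omega_Z$ on $Z$. Any rational values of $\nu(\chi)$ and $\nu(v)$ define a monomial extension $\nu$ of $\ord_F$, which is divisorial. Its log discrepancy with respect to $\Omega\wedge dv/v$ is that of $F$ with respect to $\Omega_Z$ plus $I\nu(\chi)$. For $\phi\in R_p$ we have $\nu(\phi)=\ord_F(\phi/\chi^p)+p\,\nu(\chi)$. Hence the difference of the log discrepancy and $I\cdot S(\nu)$ does not depend on the two values.

Both $P$ and $(E\setminus C)\times\CC^*$ have finite stabilisers and complete quotients birational to $Z$. On either of them take an invariant affine open set whose quotient meets the centre of $F$ and which carries semi-invariant units of independent weights. Giving these units the value $0$ yields an extension with centre on that set. In the second case the difference above is $\beta(F)$, and the first case provides $\nu$.
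\end{proof}

We fix such a $\nu$ and abbreviate $A=A_{P,\Delta_P}(\nu)$.

\begin{lemma}\label{lem:estimates}
We have $0\leq A_P(\nu)-\nu(v)\leq qA$. Moreover, $0\leq\nu(f)\leq Tp$ for all $0\neq f\in Q_p$, where $T=\frac{25}{24w}\cdot\frac{q}{q-1}\cdot A$.
\end{lemma}
\begin{proof}
Let $H=H_\infty+H_1+\dots+H_r$. For each $j$ the divisor $H-H_j$ consists of coordinate hyperplanes in a vector bundle over $U$. Along $H_1\cap\dots\cap H_r$ the sections $G$ and $G|_{v=0}=su^q$ are transverse to zero. Hence $H$ has simple normal crossings and $A_{P,H}(\nu)\geq0$. The first claim now follows from $\Delta_P\leq\frac1qH_\infty+(1-\frac1q)H$.

If $(U,\Gamma)$ is log canonical, then so is $(P,H-H_j+\Gamma)$, being locally a product. Thus $A_{P,H-H_j}(\nu)\geq\nu(\Gamma)$. By (\ref{eq:sylvester}) we have the convex combination
\[
\Delta_P=\frac1qH+\sum_{j=1}^r\frac1{q_j}(H-H_j),
\]
and therefore $A\geq(1-1/q)\,\nu(\Gamma)$. It remains to apply Lemma~\ref{lem:alpha}.
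\end{proof}

\begin{proposition}\label{prop:stable}
The pair $(Z,\Delta)$ is K-stable. Hence the link $L$ of $X$ carries a Sasaki-Einstein structure.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:valuative} and Lemma~\ref{lem:extension} we have to show that $I\cdot S(\nu)<A$. Recall that $\dim Q_i\sim ci^2$ for some $c>0$. Hence $\dim R^\pm_p$ grows like $p^{n-1}$, and (\ref{eq:degrees}) gives
\begin{equation}\label{eq:ratio}
\lim_{p\to\infty}\frac{\dim R_p^+}{\dim R_p^-}\leq\Big(\frac e{e'}\Big)^r .
\end{equation}
For $\phi=\sum c_\alpha\eta^\alpha\in R^+_p$ with $c_\alpha\in Q$ we set
\[
\nu_0(\phi)=\min_\alpha\nu(c_\alpha)\geq0,\qquad \delta(\phi)=\max\{|\alpha|\mid c_\alpha\neq0\}\leq p/e' .
\]

Assume first that $A=0$. Then $A_P(\nu)=\nu(v)$ by Lemma~\ref{lem:estimates}. As $H_\infty$ is smooth, $\nu$ is a multiple of $\ord_{H_\infty}$, and $\nu(\phi)$ is a fixed negative multiple of $\delta(\phi)$. The sum $\sum_\alpha|\alpha|\dim Q_{p-\deg\zeta^\alpha}$ grows like $p^n$, so $S(\nu)<0$ as required.

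Now let $A>0$ and $0\neq\phi\in R_p$. Locally over $U$ the function $v^{\delta(\phi)}\phi$ is a polynomial of degree at most $\delta(\phi)$ in the fibre coordinates of $P$. Since $\Div f_0\geq D$, its coefficients divide the $c_\alpha$. Lemmas~\ref{lem:polynomial} and~\ref{lem:estimates} yield
\[
\nu(\phi)\leq\nu_0(\phi)+\delta(\phi)\big(A_P(\nu)-\nu(v)\big)\leq\nu_0(\phi)+\frac{pq}{e'}A .
\]
With $i_\alpha=p-\deg\eta^\alpha$ it follows that
\begin{equation}\label{eq:trace}
\tr_\nu(R_p)-\frac{pq}{e'}A\dim R_p\leq\tr_{\nu_0}(R_p)\leq\tr_{\nu_0}(R^+_p)=\sum_\alpha\tr_\nu(Q_{i_\alpha}).
\end{equation}

The restriction of $\nu$ to $\CC(\bar U)$ is trivial or divisorial. Since the centre of $\nu$ lies over $U$, the value $\nu(f)$ of a homogeneous $f\in Q$ is its order of vanishing as a section on $\bar U$. Hence Proposition~\ref{prop:two-thirds} gives
\[
\tr_\nu(Q_i)\leq\big(\tfrac23T+o(1)\big)\,i\dim Q_i
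\]
for sufficiently divisible $i$. Multiplying by fixed elements of complementary degrees extends this to all $i$. Finally, comparing with integrals over the standard $r$-simplex we find
\[
\lim_{p\to\infty}\frac{\sum_\alpha i_\alpha\dim Q_{i_\alpha}}{p\dim R^+_p}
=\frac{\int(1-\sum x_j)^3\,dx}{\int(1-\sum x_j)^2\,dx}=\frac3{r+3}=\frac3n .
\]
Together with (\ref{eq:ratio}) and (\ref{eq:trace}) this shows
\[
I\cdot S(\nu)\leq\frac2n\,IT\,\Big(\frac e{e'}\Big)^r+\frac{2wq}{e'}A .
\]
As $n\geq5$ and $q\geq6$, we have
\[
\frac2n\,IT=\frac2n\cdot\frac{25}{24}\cdot\frac{2q-1}{q-1}\,A\leq\frac25\cdot\frac{25}{24}\cdot\frac{11}5\,A=\frac{11}{12}A .
\]
Hence $I\cdot S(\nu)<A$ by condition (c). The last claim is Theorem~\ref{thm:CS}.
\end{proof}

\section{The topology of the links}
\label{sec:topology}
Everything in this section rests on the fact that $\mu_2$ and $\mu_3$ act by reflections and yet, being contained in a connected group, act trivially on homology.

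\begin{lemma}\label{lem:homology}
The link $L$ is simply connected, and the projection to $B$ induces isomorphisms $H_i(L,\ZZ)\cong H_i(B,\ZZ)$ for $i\leq2n-4$.
\end{lemma}
\begin{proof}
We have $L\simeq Y\setminus C$. For $j=1,2$ the quotient $E_j=Y/\mu_{q_j}$ is a vector bundle over $B$, with the fibre coordinates of $V$ other than $z_j$. The curve $C\subset E_j$ has real codimension $2n-2$, so $E_j\setminus C\to B$ is an isomorphism on $H_i$ for $i\leq2n-4$. By the transfer, $Y\setminus C\to E_j\setminus C$ is an isomorphism on homology with coefficients in $\ZZ[1/q_j]$. Hence the second claim holds after inverting $2$ and also after inverting $3$, so it holds over $\ZZ$.

The group $\pi_1(L)$ is finite by Proposition~\ref{prop:stable} and Myers' theorem. On a local complete intersection finite \'etale covers extend across closed subsets of codimension at least $3$, see \cite[Exp.~X, Thm.~3.4]{SGA}. So the universal cover of $Y\setminus C$ extends to $Y$. It is trivial, because $Y$ is homotopy equivalent to $C$.
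\end{proof}

Next we construct a manifold bounded by $L$. Choose a smooth proper function $\rho\colon E_2\to\RR_{\geq0}$ which is $S^1$-invariant, homogeneous of positive degree under $\RR_{>0}$, and vanishes exactly on $C$. Then $N=\{\rho\leq1\}$ is a compact manifold homotopy equivalent to $B$, and $L$ is the preimage of $\partial N$ in $Y$. Let $B_1\subset B$ be a sublevel set of a similar function on $B$, which contains the image of $N$ in its interior.

By homogeneity $(s,g,h)$ is transverse over $\partial B_1$. Choose a small smooth perturbation $h'$ of $h$, supported in the interior of $B_1$, such that $(s,g,h')$ is transverse over all of $B_1$. Replacing $h$ by $h'$ in (\ref{eq:Y}) gives a smooth manifold. Let $W$ be its part over $N$. This is a compact oriented $2n$-manifold on which $\mu_3$ acts through $z_2$. We have $W/\mu_3=N$, and $\partial W$ is $\mu_3$-equivariantly diffeomorphic to $L$.

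\begin{definition}
Fix a non-trivial character $\omega$ of $\mu_3$ and indicate the corresponding eigenspaces by a subscript. For a compact oriented $2n$-dimensional orbifold $\Y$ with $\mu_3$-action, $\sigma_\omega(\Y)$ is the signature of the hermitian form $i^n\int\alpha\wedge\bar\beta$ on $H^n(\Y,\partial\Y;\CC)_\omega$.
\end{definition}

Recall that the homotopy $(2n-1)$-spheres bounding parallelisable manifolds form a finite cyclic group $bP_{2n}$, see \cite{KM}.

\begin{proposition}\label{prop:surgery}
The link $L$ is diffeomorphic to $k(S^2\times S^{2n-3})\#\Sigma$ for some $\Sigma\in bP_{2n}$. If $4|bP_{2n}|$ divides $\sigma_\omega(W)$, then $\Sigma$ may be taken to be the standard sphere.
\end{proposition}
\begin{proof}
The stable tangent bundle of $W$ is pulled back from the virtual bundle $TB+V-\Lambda^q$ on $B$. By (\ref{eq:sylvester}) the latter has $c_1=0$. Since $B$ is a wedge of two-spheres up to homotopy, it is stably trivial, and we obtain a framing of $W$. The group $\mu_3$ acts trivially on $B$ and $\Lambda^q$, and on $V$ by automorphisms homotopic to the identity. Hence it preserves the framing up to homotopy.

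Let $\hat B$ be the mapping cylinder of $L\to B$. By Lemma~\ref{lem:homology} and duality on $L$, the group $H_i(\hat B,L)$ vanishes unless $i=2n$ or $i=2n-2$, and then it equals $H_{i-1}(L)$. So duality on $L$ makes $(\hat B,L)$ a simply connected Poincar\'e pair, and $(W,L)\to(\hat B,L)$ is a normal map of degree one. Its surgery obstruction is one eighth of the signature of $W$ if $n$ is even and the Kervaire invariant if $n$ is odd \cite{Bro}. Let $\Sigma$ be the boundary of a framed plumbing with the same obstruction. After a boundary connected sum the obstruction vanishes, so $L\#(-\Sigma)$ bounds a framed manifold $W_0$ homotopy equivalent to $B$. Both $W_0$ and its boundary are simply connected. By Smale's theorem on minimal handle decompositions \cite{Sm}, $W_0$ consists of a disc and $k$ handles of index $2$. Being framed, it is the boundary connected sum of $k$ copies of $S^2\times D^{2n-2}$. This proves the first claim.

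If $3$ is invertible in the coefficients, then the $\mu_3$-invariant part of $H^n(W,L)$ is $H^n(N,\partial N)=0$. For even $n$ the signature of $W$ is therefore $\pm2\sigma_\omega(W)$, and the second claim follows.

Let $n$ be odd. Then the action makes $H^n(W,L;\FF_2)$ a vector space over $\FF_4$, of dimension $l$, say. The Kervaire invariant is the Arf invariant $\kappa$ of a non-degenerate quadratic form on this space. The form depends only on the homotopy class of the framing, so it is $\mu_3$-invariant. It takes the value $1$ exactly $2^{l-1}(2^l-(-1)^\kappa)$ times, and this number must be divisible by $3$. Hence $\kappa\equiv l\pmod2$.

With coefficients in $\FF_4$ or in $\CC$ we have $H^*(L)_\omega=0$. In both cases duality gives $\dim H^i(W)_\omega=\dim H^{2n-i}(W)_\omega$, and thus
\[
\dim H^n(W)_\omega\equiv\tfrac12\big(\chi(W)-\chi(N)\big)\pmod2 .
\]
Over $\FF_4$ the left-hand side is $l$. Over $\CC$ it is congruent to $\sigma_\omega(W)$, as the hermitian form is non-degenerate. So $\kappa=0$ whenever $\sigma_\omega(W)$ is even.
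\end{proof}

\section{Families of Sasaki-Einstein metrics on connected sums}
\label{sec:main}
We are now ready for our main result.

\begin{theorem}\label{thm:main}
For every $n\geq5$ and $k\geq1$ the manifold $k(S^2\times S^{2n-3})$, with its standard smooth structure, carries quasi-regular Sasaki-Einstein structures. They occur in infinitely many connected components of the moduli space of Einstein metrics, and in families with arbitrarily many effective parameters.
\end{theorem}

It remains to control $\sigma_\omega(W)$. We will not calculate this number. Instead we show that it is polynomial in $m$ and vanishes at $m=0$, where there is no cone but the topological construction still makes sense.

Given a transverse triple on a compact oriented manifold $M$, consider
\[
\Y(M)=\{z_1^{q_1}+\dots+z_r^{q_r}+G(u,v)=0\}
\]
inside the weighted projective bundle of $V\oplus\CC$, where $u,v$ have weight $1$ and $z_j$ has weight $q/q_j$. This is a compact oriented orbifold with boundary $\Y(\partial M)$, and $\mu_3$ acts on it through $z_2$. If $\dim M=6$, then $\Y(M)$ has dimension $2n$ and we set $\sigma(M)=\sigma_\omega(\Y(M))$.

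The triple is called \emph{equivariant} if $S^1$ acts on $M$ and $\Lambda$ such that $s$, $g$ and $h$ have weight $w$. In this case (\ref{eq:action}) extends the $\mu_3$-action to a circle action, and $H^*(\Y(M);\CC)_\omega=0$. We will use the following consequence of excision.
\begin{itemize}
\item[$(*)$] Suppose that $\Y=\Y_1\cup\Y_2$ is glued along $\partial\Y_1$, and that the $\mu_3$-action on $\Y_2$ extends to a circle action. Then $\sigma_\omega(\Y)=\sigma_\omega(\Y_1)$.
\end{itemize}
Indeed, $H^*(\Y_2,\partial\Y)_\omega=0$, so extension by zero is an isometry from $H^n(\Y_1,\partial\Y_1)_\omega$ onto $H^n(\Y,\partial\Y)_\omega$.

\begin{lemma}\label{lem:closed}
If $M$ is a closed $6$-manifold with $c_1(\Lambda)^3=p_1(M)c_1(\Lambda)=0$, then $\sigma(M)=0$.
\end{lemma}
\begin{proof}
A multiple of $(M,\Lambda)$ is a boundary, and by general position the triple extends to a transverse triple on the bordism. Hence a multiple of $\Y(M)$ bounds $\mu_3$-equivariantly. Oriented orbifolds satisfy Poincar\'e-Lefschetz duality over $\CC$, so its signature vanishes.
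\end{proof}

For each $m\geq1$ choose any admissible pair and a perturbation $h'$ as in Section~\ref{sec:topology}. Let $M_m$ be $B_1$ equipped with $\Lambda_m$ and the triple $(s,g,h')$, and write $W_m$ for $W$. Let $M_0$ be $B_1$ equipped with $\Lambda_0$ and the triple $(s,1,0)$.

\begin{lemma}\label{lem:compare}
We have $\sigma(M_0)=0$, and $\sigma(M_m)=\sigma_\omega(W_m)$ for $m\geq1$.
\end{lemma}
\begin{proof}
The constant $1$ is a section of $\Lambda_0^{q-1}$ of weight $(q-1)^2=w$. Moreover, $su^q+uv^{q-1}$ is transverse to zero, since $ds$ vanishes nowhere. So the triple on $M_0$ is transverse and equivariant, and $\sigma(M_0)=0$.

For $m\geq1$ the unperturbed equation is transverse to zero outside $C$, also along the two boundaries over $\partial N$ and $\partial B_1$. As the perturbation is small, the complement of the interior of $W_m$ in $\Y(M_m)$ is $\mu_3$-equivariantly diffeomorphic to its unperturbed version. The latter is invariant under (\ref{eq:action}) for $\tau\in S^1$, so $(*)$ applies.
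\end{proof}

\begin{proposition}\label{prop:polynomial}
The function $m\mapsto\sigma(M_m)$ is a polynomial of degree at most $3$.
\end{proposition}
\begin{proof}
Fix $m\geq0$. Let $M$ be the disjoint union of $\binom4j$ copies of $M_{m+j}$ for $j=0,\dots,4$, with the orientation reversed for odd $j$. We have to show that $\sigma(M)=0$. The triple is equivariant near $\partial M$. We claim that $\partial M$ bounds a compact manifold $M'$ with an equivariant transverse triple and without fixed points.

Let $O\subset\partial B_1$ be a small closed invariant tubular neighbourhood of the special orbits. By (a) there is an equivariant trivialisation of $\Theta|_O$, which identifies all $\Lambda_{m+j}|_O$ with $\Lambda_0|_O$. Pair the eight positive copies of $\partial B_1$ with the eight negative ones, and for each pair attach $O\times[0,1]$ to the top of $\partial M\times[0,1]$. This is an equivariant bordism from $\partial M$ to a $5$-manifold with a free circle action, and the bundles $\Theta^{m+j}$ glue to a line bundle on it.

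The quotient of this $5$-manifold is a union of doubles of $J=\overline{\partial B_1\setminus O}/S^1$. It carries the Euler class $\varepsilon$ of the action and the Chern class $\vartheta$ of the glued bundle. Its signature and $\varepsilon^2$ vanish, as it is a double. On the $j$-th copies of $J$ the class $\vartheta$ is $m+j$ times the relative Chern class of $\Theta$ in $H^2(J,\partial J)$. Hence $\varepsilon\vartheta$ and $\vartheta^2$ are fourth differences of polynomials of degree at most $2$, and vanish as well. These four numbers detect the oriented bordism group $\Omega_4(\CC\PP^\infty\times\CC\PP^\infty)\cong\ZZ^4$. So we may cap off by a free $S^1$-manifold over which the bundle extends. This gives $M'$ and, after tensoring with $\Lambda_0$, the bundle $\Lambda$ on it.

Next we extend the triple. On $O$ the section $g$ is an invariant function which is non-zero on the special orbits. The section $h$ is a function of weight $1-q$, and every such function vanishes on the special orbits. Since $\CC^*$ is connected, we can extend $g$ and $h$ equivariantly over $O\times[0,1]$, keeping $g\neq0$ on the special orbits and keeping $s$. Over a special orbit we then have $G=u(su^{q-1}+gv^{q-1})$. The zeros of this binary form are simple, except for $v=0$ when $s=0$, and there $dG=u^q\,ds$ is surjective. So the triple is transverse near all non-free orbits of $M'$. On the free part, equivariant sections are sections of line bundles on the quotient manifold, and general position completes the extension. This proves the claim.

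Let $\hat M=M\cup(-M')$. By $(*)$ we have $\sigma(\hat M)=\sigma(M)$. The circle acts on $\hat M$ and on $\Lambda$, with all fixed points inside $M$. By the localisation formula \cite{AB}, the numbers $c_1(\Lambda)^3$ and $p_1(\hat M)c_1(\Lambda)$ are signed sums of contributions from the copies of $B_1$. The equivariant Chern class of $\Lambda_{m+j}$ is affine in $m+j$, so each contribution is a polynomial of degree at most $3$ in $m+j$. Hence both numbers vanish, and Lemma~\ref{lem:closed} gives $\sigma(\hat M)=0$.
\end{proof}

\begin{lemma}\label{lem:moduli}
Let $m$ be large and fix a general $g$. The sections $h$ for which $(g,h)$ is admissible and gives a fixed graded isomorphism class of cones form a set whose dimension is bounded independently of $m$.
\end{lemma}
\begin{proof}
By (\ref{eq:degrees}), for large $m$ the subring of $R$ generated by the elements of degree less than $me'$ is $Q$. So a graded isomorphism between two of our cones induces a graded automorphism of $Q$. These automorphisms form an algebraic group which does not depend on $m$. The isomorphism also respects the fixed locus $\{z=0\}$ of $\mu_q$. The fibre of this locus over a point of $U$ has fewer than $q$ elements exactly along the zero set of
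\[
s\cdot\big(q^q\,s\,h^{q-1}-(q-1)^{q-1}g^q\big).
\]
The second factor has fixed degree and fixed restriction to $\{s=0\}$. So the zero set determines it, and hence $h$, up to finitely many choices. The dimension in question is thus at most that of the group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:compare} and Proposition~\ref{prop:polynomial}, $\sigma_\omega(W_m)$ is an integral linear combination of $\binom m1$, $\binom m2$ and $\binom m3$. Let $m$ be a positive multiple of $24|bP_{2n}|$. Then $4|bP_{2n}|$ divides $\sigma_\omega(W_m)$. By Proposition~\ref{prop:surgery} the link is diffeomorphic to $k(S^2\times S^{2n-3})$ for every admissible pair, and by Proposition~\ref{prop:stable} it carries a Sasaki-Einstein structure.

The ring $\CC[X]$ has rank $q$ over $R\subset R^+$, and $I_X=qI$ does not depend on $m$. By (\ref{eq:degrees}) and Theorem~\ref{thm:CS} the volume is $O(m^{-r})$, so it takes infinitely many values. For a fixed Einstein constant the volume is constant on the components of the moduli space \cite[Cor.~12.52]{Bes}. Hence infinitely many components occur.

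Finally, $h$ varies in a dense open subset of a vector space containing $f_0^{qm}Q_{d-qm\deg f_0}$, whose dimension tends to infinity with $m$. Isomorphic Sasaki-Einstein structures have isomorphic graded cones. So by Lemma~\ref{lem:moduli} the number of effective parameters is unbounded.
\end{proof}

\begin{remark}
The assumption $n\geq5$ is essential for our method. For $n=4$ the equation (\ref{eq:Y}) would contain the single power $z_1^2$, and the proof of Lemma~\ref{lem:homology} would give no control over $2$-torsion. We do not know whether $k(S^2\times S^5)$ carries a Sasaki-Einstein structure for all $k$.
\end{remark}

\end{document}
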